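\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introtheo}{Theorem}
\newtheorem{introcor}[introtheo]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\calX{\mathcal{X}}
\def\calP{\mathcal{P}}
\def\nil{\mathfrak{n}}
\def\ib{\bar\imath}
\def\jb{\bar\jmath}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Card}{Card}

\title{The exact dimension of the Kisin varieties $\calX_{\leq e}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

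\maketitle

\begin{abstract}
Caruso estimated the dimension of the variety of lattices of height at
most $e$ in the trivial $\phi$-module of rank $d$, up to an error of order
$d^2$. We give a closed formula for this dimension, valid for every rank,
every height and every prime. We do the same for all the variants of the
Frobenius that he considered.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}

\begin{abstract}
Caruso a estim\'e, \`a une erreur d'ordre $d^2$ pr\`es, la dimension de la
vari\'et\'e des r\'eseaux de hauteur au plus $e$ dans le $\phi$-module
trivial de rang $d$. Nous en donnons une formule exacte, valable pour tout
rang, toute hauteur et tout nombre premier, ainsi que pour toutes les
variantes du Frobenius qu'il a consid\'er\'ees.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent\hrulefill

\bigskip

In his work on modularity \cite{kisin}, Kisin constructed projective
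schemes that classify the finite flat models of a Galois representation
modulo $p$. Pappas and Rapoport \cite{PR} placed them in a general
framework and called them \emph{Kisin varieties}. They resemble affine
Deligne--Lusztig varieties, whose dimensions in the affine Grassmannian
are given by a closed formula \cite{GHKR,viehmann}. For Kisin varieties,
precise results are available in rank two, thanks to Hellmann
\cite{hellmann} and Imai \cite{imai-ram,imai-const}. In arbitrary rank,
Caruso \cite{caruso} estimated the dimension in the case of the trivial
representation, and asked whether an exact formula could be found
\cite[\S 4.1]{caruso}. The purpose of this paper is to give such a formula
for the varieties of his main theorem.

\medskip

We first recall what these varieties are. Let $k$ be a field of
characteristic $p>0$, and put $\calO=k[[u]]$ and $K=k((u))$. Fix integers
$d\geq1$ and $e\geq0$. Let $\phi$ act on each coordinate of $M=K^d$ by
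$\sum a_iu^i\mapsto\sum a_iu^{pi}$. For an $\calO$-lattice $L\subset M$,
write $\phi^\star L$ for the lattice spanned by $\phi(L)$. The lattices
such that
\begin{equation}
\label{eq:height}
u^eL\subset\phi^\star L\subset L
\end{equation}
are the points of a closed subscheme of finite type $\calX_{\leq e}$ of
the affine Grassmannian. Theorem~1 of \cite{caruso} is the estimate
\begin{equation}
\label{eq:caruso}
\Big[\frac{d^2}4\Big]\cdot\Big[\frac{e-p+2}{p+1}\Big]\leq
\dim_k\calX_{\leq e}\leq
\frac{d(d-1)}2+\Big[\frac{d^2}4\Big]\cdot\frac e{p+1}.
\end{equation}
Here and below, $[x]$ and $\lceil x\rceil$ are the floor and the ceiling
of $x$. The two sides of \eqref{eq:caruso} always differ by at least
$d(d-1)/2$. We prove the following equality.

\begin{introtheo}
\label{theo:kisin}
For $n\geq1$, put
$e_n=pn-1+(p-1)\big\lceil\frac{n-1}{p-1}\big\rceil$. If $e<e_1=p-1$, then
$\dim_k\calX_{\leq e}=0$. Otherwise, let $n$ be the integer such that
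$e_n\leq e<e_{n+1}$, and let $r=\big[\frac{e-e_n}{p-1}\big]$. Then
$r\in\{0,1,2\}$ and
$$\dim_k\calX_{\leq e}=(n-1)\cdot\Big[\frac{d^2}4\Big]+
\begin{cases}
\,[d^2/4]&\text{if }r=0,\\
\,[d^2/3]&\text{if }r=1,\\
\,[3d^2/8]&\text{if }r=2.
\end{cases}$$
\end{introtheo}

The three numbers on the right are Tur\'an numbers. Define
$$T_N(d)=\max\Big\{\sum_{i<j}d_id_j\ \Big|\ d_1,\ldots,d_N\in\Z_{\geq0},\
d_1+\cdots+d_N=d\Big\}.$$
The maximum is attained when the $d_i$ differ by at most $1$, so that
$T_2(d)=[d^2/4]$, $T_3(d)=[d^2/3]$ and $T_4(d)=[3d^2/8]$. Geometrically,
$T_N(d)$ is the largest dimension of a variety of flags in $k^d$ with at
most $N$ graded pieces.

As in \cite{caruso}, we work in a wider setting. Given integers $h\geq0$
and $b\geq2$, replace $\phi$ in \eqref{eq:height} by
$$\sigma:\ \sum a_iu^i\ \longmapsto\ \sum a_i^{p^h}u^{bi},$$
and keep the notation $\calX_{\leq e}$. Theorem~\ref{theo:kisin} is the
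case $(h,b)=(0,p)$ of the next statement. The case $(h,b)=(1,p)$ is the
one related to integral models of the group scheme $(\Z/p\Z)^d$; see the
introduction of \cite{caruso}. Throughout the paper, $\eps=1$ if $h=0$,
and $\eps=0$ otherwise.

\begin{introtheo}
\label{theo:main}
For $n\geq1$, put
$$e_n=bn-\eps+(b-1)\Big\lceil\frac{n-\eps}{b-1}\Big\rceil.$$
If $e<e_1$, then $\dim_k\calX_{\leq e}=0$. Otherwise, let $n$ be the
integer such that $e_n\leq e<e_{n+1}$, and let
$r=\big[\frac{e-e_n}{b-1}\big]$. Then $r\in\{0,1,2\}$ and
$$\dim_k\calX_{\leq e}=(n-1)\cdot T_2(d)+T_N(d),$$
where $N$ is defined as follows:
\begin{itemize}
\item if $h=0$, then $N=r+2$;
\item if $h\neq0$, then $N=3$ when $r\geq1$ and
$e\not\equiv b-1\pmod{b^2-1}$, and $N=2$ otherwise.
\end{itemize}
\end{introtheo}

This replaces both estimates of \cite[Th\'eor\`eme 2]{caruso} by
equalities. No relation between $b$, $d$ and $e$ is assumed, and the
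integers $n$ and $N$ do not depend on $d$. For $d=2$ the dimension is
simply $n$. In that case the answer can also be extracted from Imai's
count of points \cite{imai-const} when $h=0$ and $b=p>2$, and from the rank
two computation of \cite[\S 4.1.1]{caruso} when $h\neq0$. The integer $N$
is invisible in rank two, and the values $N=3$ and $N=4$ give different
dimensions only from rank four on.

For $h\neq0$, Caruso deduced from quantifier elimination that
$\dim_k\calX_{\leq e}$ is the sum of a linear function of $e$ and an
eventually periodic one \cite[Th\'eor\`eme 4.1]{caruso}. That argument
gives no explicit period or threshold, and he found them only for $d=2$
\cite[Proposition 4.2]{caruso}. Theorem~\ref{theo:main} supplies both in
general. It also gives the best constant term in the upper bound
\eqref{eq:caruso} for odd $p$.

\begin{introcor}
\label{cor:main}
\begin{enumerate}
\item For all $d$, $h$, $b$ and all $e\geq e_1$, we have
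$$\dim_k\calX_{\leq e+b^2-1}=\dim_k\calX_{\leq e}+(b-1)\cdot
\Big[\frac{d^2}4\Big].$$
\item If $h=0$ and $b\geq3$, then
$\dim_k\calX_{\leq e}\leq\big[\frac{d^2}4\big]\cdot\frac{e+2}{b+1}$, with
equality when $e\equiv b-1\pmod{b^2-1}$.
\end{enumerate}
\end{introcor}

\paragraph{Outline of the method and plan of the paper}

Caruso adapts a stratification of Viehmann \cite{viehmann} and arrives at
an integer linear program, which he estimates through its real relaxation.
We take another route, and use none of his estimates.

In \S\ref{sec:charts} we cover $\calX_{\leq e}$ by triangular charts and
remove $\sigma$ from their equations by means of a Lang map. This device
is not new. It is used for affine Deligne--Lusztig varieties in
\cite{GHKR}, and for Kisin varieties of irreducible representations by
Chen and Nie \cite[\S 2.2]{CN}. What remains is a set of conditions on a
unipotent matrix and on its inverse. We degenerate these conditions so as
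to keep a single term in certain entries of the square of a matrix.
Choosing leading terms in a product of generic matrices is a familiar way
to bound heights of ideals; see for instance \cite{SST}. The main point
here is that one particular choice loses nothing on the largest charts.

The outcome is an optimisation problem on arrays of integers. In
\S\ref{sec:method} we bound its objective function by a sum of explicit
quadratic expressions. This already proves the upper bound outside three
cases, which we call critical. These are treated in \S\ref{sec:dim}, where
we also exhibit charts of the required dimension. Finally,
\S\ref{sec:persp} contains the proof of Corollary~\ref{cor:main}, an
example, a variant and some questions.

\numberwithin{equation}{section}

\section{A covering and a degeneration}
\label{sec:charts}

Dimensions are unchanged by extension of the base field. We therefore
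assume that $k$ is algebraically closed, and identify varieties with their
sets of $k$-points. We write $q=b-1$, $x^+=\max(x,0)$ and $x^-=(-x)^+$.
The following two affine functions will appear constantly:
$$A(x)=e+\eps-qx,\qquad B(y)=\eps+qy.$$

\subsection{Triangular charts}

Let $\Lambda=\calO^d$, and let $U\subset\mathrm{GL}_d$ be the group of
upper triangular unipotent matrices. For
$\lambda=(\lambda_1\geq\cdots\geq\lambda_d)\in\Z^d$, let $u^\lambda$ be
the diagonal matrix with entries $u^{\lambda_i}$, and let $S_\lambda$ be
the orbit of $u^\lambda\Lambda$ under $U(\calO)$. The stabiliser of
$u^\lambda\Lambda$ is defined by $\val g_{i,j}\geq\lambda_i-\lambda_j$.
Hence $S_\lambda$ is a locally closed subvariety of the affine
Grassmannian, of dimension $\sum_{i<j}(\lambda_i-\lambda_j)$. We put
$\calX^\lambda=\calX_{\leq e}\cap S_\lambda$.

\begin{lemma}
\label{lem:cover}
After a permutation of the coordinates, any lattice $L$ lies in some
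$S_\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda_d$ be the least valuation of a coordinate of a vector of $L$.
After a permutation, $L$ contains a vector $v\in u^{\lambda_d}\Lambda$
with last coordinate $u^{\lambda_d}$. Then
$L=(L\cap K^{d-1})\oplus\calO v$. We conclude by induction on $d$, applied
to the lattice $L\cap K^{d-1}\subset u^{\lambda_d}\calO^{d-1}$.
\end{proof}

Let $L=gu^\lambda\Lambda$ with $g\in U(\calO)$, and put
$f=\sigma(g)^{-1}g$. Since $\sigma^\star L=\sigma(g)u^{b\lambda}\Lambda$,
the lattice $L$ lies in $\calX_{\leq e}$ if and only if
\begin{equation}
\label{eq:integral}
u^e\,u^{-b\lambda}fu^\lambda\quad\text{and}\quad
u^{-\lambda}f^{-1}u^{b\lambda}\quad\text{have entries in }\calO.
\end{equation}
On the diagonal, this says that $0\leq q\lambda_i\leq e$ for all $i$. We
call a nonincreasing $\lambda$ \emph{admissible} if it satisfies these
inequalities. There are finitely many admissible $\lambda$, and
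permutations of the coordinates commute with $\sigma$. So
Lemma~\ref{lem:cover} gives
\begin{equation}
\label{eq:max}
\dim\calX_{\leq e}=\max_{\lambda\text{ admissible}}\dim\calX^\lambda.
\end{equation}

\subsection{Eliminating $\sigma$}

Fix an admissible $\lambda$ and an integer $m>e$. Let $\nil$ be the set of
strictly upper triangular matrices over $\calO/u^m$, viewed as an affine
space over $k$. In $\calO/u^m$ we set $\val0=m$. For $X\in\nil$, put
$$Y(X)=X(1+u^\eps X)^{-1}=X-u^\eps X^2+u^{2\eps}X^3-\cdots,$$
so that the inverse of $1+u^\eps X$ is $1-u^\eps Y(X)$. Let $Z_\lambda$ be
the closed subset of $\nil$ defined by the conditions
\begin{equation}
\label{eq:Z}
\val X_{i,j}\geq\lambda_i-\lambda_j-A(\lambda_i),\qquad
\val Y(X)_{i,j}\geq\lambda_i-\lambda_j-B(\lambda_j)\qquad(i<j).
\end{equation}
The right-hand sides are less than $m$, and $Z_\lambda$ contains $0$.

\begin{prop}
\label{prop:lang}
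We have
$\dim\calX^\lambda=\sum_{i<j}(\lambda_i-\lambda_j)-\codim(Z_\lambda,\nil)$.
\end{prop}

\begin{proof}
Let $G=U(\calO/u^{m+\eps})$, an algebraic group over $k$. The orbit map
$\pi:G\to S_\lambda$ is surjective, and its fibres are the cosets of a
subgroup.

When $h=0$ we have $\sigma(g)\equiv g\pmod u$. In all cases, therefore,
the formula $\sigma(g)^{-1}g=1+u^\eps\ell(g)$ defines a morphism
$\ell:G\to\nil$. We claim that it is surjective. For $f=1+u^\eps X$, the
equation $g=\sigma(g)f$ reads
$$g_{i,j}-\sigma(g_{i,j})=\sum_{i\leq l<j}\sigma(g_{i,l})f_{l,j}
\qquad(i<j),$$
and the right-hand side is divisible by $u^\eps$. The map
$\mathrm{id}-\sigma$ is bijective on $u\calO$, with inverse
$\sum_{s\geq0}\sigma^s$. When $h\neq0$, it also maps $k$ onto $k$. So the
equations can be solved by induction on $j-i$, which proves the claim. The
fibres of $\ell$ are the cosets of the subgroup of $\sigma$-fixed
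elements.

Thus each of $\pi$ and $\ell$ is surjective with fibres of constant
dimension, so that taking preimages preserves the codimension of a
nonempty closed subset. Finally, \eqref{eq:Z} is the off-diagonal part of
\eqref{eq:integral}. This means that
$\pi^{-1}(\calX^\lambda)=\ell^{-1}(Z_\lambda)$, and the proposition
follows.
\end{proof}

\subsection{An array of integers attached to a chart}

From now on we write $d=2t+\delta$ with $t\in\Z$ and $\delta\in\{0,1\}$.

\begin{prop}
\label{prop:array}
Let $\lambda$ be admissible. There are integers $w_{i,j}$, for
$1\leq i<j\leq d$, such that $\dim\calX^\lambda\leq\sum_{i<j}w_{i,j}$ and
\begin{align}
w_{i,j}&\leq\min\big(\lambda_i-\lambda_j,\,A(\lambda_i),\,B(\lambda_j)\big)
&&\text{for all }i<j,\label{eq:w1}\\
w_{i,\kappa}+w_{\kappa,j}&\leq\eps+\max\big(A(\lambda_i),\,B(\lambda_j)\big)
&&\text{if }i<\kappa<j\text{ and }i+j-\kappa=d-t.\label{eq:w2}
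\end{align}
\end{prop}

\begin{proof}
Let $Z'$ be an irreducible component of $Z_\lambda$ of maximal dimension.
The action $X_{i,j}\mapsto\tau^{j-i}X_{i,j}$ of $\mathbb G_m$ is a
conjugation by diagonal matrices, so it scales the entries of $Y(X)$ in
the same way. It therefore preserves $Z_\lambda$, and also $Z'$ since
$\mathbb G_m$ is connected. Letting $\tau$ tend to $0$, we find that
$0\in Z'$.

Put $C=d-t$ and define weights
$$\omega_{i,j}=\Omega+j(j-2i+2C).$$
Here the integer $\Omega$ is so large that, for $1\leq s<s'\leq d$, any
sum of $s$ weights is less than any sum of $s'$ weights. With
$\kappa=i+j-C$, we have
$$\omega_{i,l}+\omega_{l,j}=(l-\kappa)^2+(2\Omega+j^2+2Cj-\kappa^2).$$
As a function of $l$, this has a unique minimum, at $l=\kappa$. Write
$X^\tau=(\tau^{\omega_{i,j}}X_{i,j})$. The following expressions are then
polynomial in $\tau$ and $X$, with the indicated values at $\tau=0$:
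\begin{equation}
\label{eq:initial}
\begin{aligned}
\tau^{-\omega_{i,j}}\,Y(X^\tau)_{i,j}&\equiv X_{i,j}&&\pmod\tau,\\
\tau^{-\omega_{i,\kappa}-\omega_{\kappa,j}}
\big(X^\tau-Y(X^\tau)\big)_{i,j}&\equiv u^\eps X_{i,\kappa}X_{\kappa,j}
&&\pmod\tau.
\end{aligned}
\end{equation}
In the second line we assume that $i<\kappa<j$.

Let $\mathcal Z\subset\mathbb A^1\times\nil$ be the closure of the set of
pairs $(\tau,X)$ with $\tau\neq0$ and $X^\tau\in Z'$. It is irreducible of
dimension $1+\dim Z_\lambda$, and it contains $(0,0)$. By the principal
ideal theorem, its fibre $Z_0$ above $\tau=0$ has dimension
$\dim Z_\lambda$.

By \eqref{eq:Z}, on $Z_\lambda$ the entry $(X-Y(X))_{i,j}$ has valuation
at least $\lambda_i-\lambda_j-\max(A(\lambda_i),B(\lambda_j))$. A lower
bound on a valuation is a closed condition, which is insensitive to
multiplication by $k^\times$. Using \eqref{eq:initial}, we deduce that
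every $X\in Z_0$ satisfies
\begin{align*}
\val X_{i,j}&\geq\lambda_i-\lambda_j-\min\big(A(\lambda_i),B(\lambda_j)\big),\\
\eps+\val X_{i,\kappa}+\val X_{\kappa,j}&\geq
\lambda_i-\lambda_j-\max\big(A(\lambda_i),B(\lambda_j)\big),
\end{align*}
for the indices of \eqref{eq:w1} and \eqref{eq:w2} respectively.

Now partition $Z_0$ according to the values
$v_{i,j}=\val X_{i,j}\in\{0,\ldots,m\}$, and choose a nonempty part of
dimension $\dim Z_0$. This part lies in a linear subspace of $\nil$ of
codimension $\sum v_{i,j}$. Hence
$\codim(Z_\lambda,\nil)\geq\sum v_{i,j}$. By
Proposition~\ref{prop:lang}, the integers
$w_{i,j}=\lambda_i-\lambda_j-v_{i,j}$ have the required properties.
\end{proof}

\section{Setting up the optimisation}
\label{sec:method}

\subsection{Arithmetic preliminaries}

The thresholds $e_n$ come from the following observation.

\begin{lemma}
\label{lem:threshold}
Let $x,y\in\Z$ and $s\geq1$. If $\min(x-y,A(x),B(y))\geq s$, then
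$e\geq e_s$.
\end{lemma}

\begin{proof}
The inequality $B(y)\geq s$ gives $y\geq\lceil(s-\eps)/q\rceil$. The other
two give $e\geq s-\eps+qx\geq bs-\eps+qy$.
\end{proof}

If $e<e_1$, it follows that all the $w_{i,j}$ of
Proposition~\ref{prop:array} are nonpositive. As
$\Lambda\in\calX_{\leq e}$, we get $\dim\calX_{\leq e}=0$, which is the
first assertion of Theorem~\ref{theo:main}.

Until the end of \S\ref{sec:dim} we assume that $e\geq e_1$, and we let
$n$, $r$ and $N$ be as in that theorem. Note that
\begin{equation}
\label{eq:gap}
e_{n+1}-e_n=2q+1\ \text{ if $q$ divides $n-\eps$},\qquad
e_{n+1}-e_n=q+1\ \text{ otherwise}.
\end{equation}
In particular $r\leq2$. Put
$$y_0=\Big\lceil\frac{n-\eps}q\Big\rceil,\qquad x_0=y_0+n+r,\qquad
\alpha=e-e_n-qr,\qquad\beta=qy_0-(n-\eps).$$
Then $0\leq\alpha,\beta\leq q-1$, and
\begin{equation}
\label{eq:alphabeta}
A(x_0)=n+\alpha,\qquad B(y_0)=n+\beta,\qquad
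e+2\eps=(b+1)n+qr+\alpha+\beta.
\end{equation}

\begin{deftn}
We say that $e$ is \emph{critical} if $\alpha=\beta=0$ and $r>\eps$.
\end{deftn}

\begin{lemma}
\label{lem:cases}
If $e$ is not critical, then $r\leq1$ and $N=r+2$. If $e$ is critical,
then $(\eps,r,N)$ is one of $(0,1,2)$, $(0,2,3)$ and $(1,2,4)$.
\end{lemma}

\begin{proof}
If $r=2$, then \eqref{eq:gap} forces $\beta=0$ and $e-e_n=2q$, so $e$ is
critical. By the definition of $N$, it remains to check the following when
$\eps=0$: we have $e\equiv q\pmod{b^2-1}$ if and only if $r=1$ and
$\alpha=\beta=0$.

If $r=1$ and $\alpha=\beta=0$, then $q$ divides $n$ and $e=(b+1)n+q$,
which gives the congruence. Conversely, suppose that $e=(b^2-1)j+q$. Then
$j\geq1$, because $e\geq e_1$. Since $e_{qj}=(b^2-1)j$, formula
\eqref{eq:gap} shows that $n=qj$. Hence $r=1$ and $\alpha=\beta=0$.
\end{proof}

\subsection{Study of a comparison array}

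Fix an admissible $\lambda$ and integers $w_{i,j}$ as in
Proposition~\ref{prop:array}. Write $\ib=d+1-i$. We measure the first half
of $\lambda$ from $x_0$ and the second half from $y_0$:
$$\xi_i=\lambda_i-x_0,\qquad\eta_i=y_0-\lambda_{\ib}\qquad(1\leq i\leq t).$$
Both sequences are nonincreasing. When $d$ is odd, the middle index $t+1$
belongs to neither half. We define a second array by
$$W_{i,\jb}=n+\min(r+\xi_i+\eta_j,\,-\xi_i^+,\,-\eta_j^+)
\qquad(1\leq i,j\leq t),$$
and by $W_{i,j}=\lambda_i-\lambda_j$ for all the other pairs $i<j$. The
sums of the entries of the two arrays are denoted by $|w|$ and $|W|$.

\begin{lemma}
\label{lem:compare}
\begin{enumerate}
\item We have $w_{i,j}\leq W_{i,j}$ for all $i<j$.
\item Let $i,j\leq t$ and $\kappa=t+1+i-j$, and assume that
$i<\kappa<\jb$. Suppose either that $\xi_i,\eta_j\geq1$, or that $e$ is
critical and $\xi_i,\eta_j\geq0$. Then
$w_{i,\kappa}+w_{\kappa,\jb}\leq n+\eps$.
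\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi_i\geq1$, then $A(\lambda_i)=n+\alpha-q\xi_i\leq n-\xi_i$, because
$\alpha\leq q-1$. Likewise $B(\lambda_{\jb})\leq n-\eta_j$ if
$\eta_j\geq1$. When $e$ is critical, these inequalities also hold for
$\xi_i=0$ and $\eta_j=0$. Since $i+\jb-\kappa=d-t$, the second assertion
follows from \eqref{eq:w2}.

Next, all the entries of $w$ are at most $n$, by \eqref{eq:w1} and
Lemma~\ref{lem:threshold}. Moreover
$\lambda_i-\lambda_{\jb}=n+r+\xi_i+\eta_j$. Together with the bounds on
$A$ and $B$ just obtained, \eqref{eq:w1} now gives the first assertion.
\end{proof}

The sum $|W|$ is a quadratic function of the following numbers, defined
for $s\geq1$:
\begin{align*}
a_s&=\Card\{i\mid\xi_i\geq s\},& a'_s&=\Card\{i\mid\xi_i\leq-s\},\\
c_s&=\Card\{j\mid\eta_j\geq s\},& c'_s&=\Card\{j\mid\eta_j\leq-s\}.
\end{align*}
By monotonicity, $\xi_i\geq s$ is equivalent to $i\leq a_s$, and
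$\xi_i\leq-s$ is equivalent to $i>t-a'_s$. The same holds for $\eta$,
$c_s$ and $c'_s$. Put
\begin{align*}
R(x,y)&=\delta t+(t-\delta)(x+y)-x^2-xy-y^2,\\
Q_s&=a_s(a_s-\delta)+c_s(c_s-\delta)-a_sc_s
+\sum_{l=r+2s-1}^{r+2s}\Big(c'_l(c'_l+\delta-a_s)+a'_l(a'_l+\delta-c_s)\Big).
\end{align*}
Note that $T_2(d)=t(t+\delta)$. Expanding both sides, one checks the
identity
\begin{equation}
\label{eq:R}
T_2(d)+R(t-x,t-y)=xy+(x+y)(d-x-y).
\end{equation}
In particular, $R\leq T_3(d)-T_2(d)$ on $\{0,\ldots,t\}^2$.

\begin{prop}
\label{prop:sumW}
We have
$$|W|=n\,T_2(d)+\sum_{l=1}^rR(a'_l,c'_{r+1-l})-\sum_{s\geq1}Q_s.$$
\end{prop}

\begin{proof}
The pairs contained in a single half contribute
\begin{equation}
\label{eq:part1}
\sum_{s\geq1}\Big(a_s(t-a_s)+a'_s(t-a'_s)+c_s(t-c_s)+c'_s(t-c'_s)\Big).
\end{equation}
The pairs containing the middle index, if there is one, contribute
\begin{equation}
\label{eq:part2}
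\delta\sum_{i=1}^t(\lambda_i-\lambda_{\ib})
=\delta t(n+r)+\delta\sum_{s\geq1}(a_s-a'_s+c_s-c'_s).
\end{equation}
For the remaining pairs we use the following identity, valid for
$\xi,\eta\in\Z$:
\begin{align*}
\min(r+\xi+\eta,-\xi^+,-\eta^+)={}&-|\xi|-|\eta|+\min(\xi^+,\eta^+)\\
&+\min(r+2\xi^+,\eta^-)+\min(r+2\eta^+,\xi^-)\\
&-\Card\{l\in\{1,\ldots,r\}\mid l\leq\xi^-\text{ and }r+1-l\leq\eta^-\}.
\end{align*}
Indeed, if $\xi,\eta\geq0$, both sides equal $-\max(\xi,\eta)$. If
$\xi\geq0>\eta$, both equal $\min(r+\xi+\eta,-\xi)$, and the case
$\eta\geq0>\xi$ is symmetric. If $\xi,\eta<0$, the left side is
$r+\xi+\eta$, since $r\leq2$. In that case each $l\in\{1,\ldots,r\}$
satisfies at least one of the two conditions in the last line. So the last
two lines add up to $r$ by inclusion and exclusion, and the identity holds
again.

Summing it over the $t^2$ pairs $(\xi_i,\eta_j)$, we obtain
\begin{equation}
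\label{eq:part3}
\begin{aligned}
\sum_{i,j\leq t}W_{i,\jb}={}&nt^2-t\sum_{s\geq1}(a_s+a'_s+c_s+c'_s)
+\sum_{s\geq1}a_sc_s\\
&+t\sum_{l=1}^r(a'_l+c'_l)
+\sum_{s\geq1}\ \sum_{l=r+2s-1}^{r+2s}(a_sc'_l+c_sa'_l)
-\sum_{l=1}^ra'_lc'_{r+1-l}.
\end{aligned}
\end{equation}
Now add \eqref{eq:part1}, \eqref{eq:part2} and \eqref{eq:part3}. The terms
containing $n$ give $nT_2(d)$. The term $\delta tr$ and the terms in
$a'_l$, $c'_l$ with $l\leq r$ give $\sum_lR(a'_l,c'_{r+1-l})$. The other
terms give $-\sum_sQ_s$.
\end{proof}

The quadratic part of $Q_s$ is the Tits form of the extended Dynkin
diagram $\widetilde D_5$, which is positive semidefinite. We need a
slightly more precise statement. Put $\theta_s=(a_s-c_s)^+$ if $\delta=0$
and $c'_{r+s}=0$, and put $\theta_s=0$ otherwise.

\begin{lemma}
\label{lem:Q}
For all $s\geq1$, we have
$$Q_s\geq\binom{|a_s-c_s|}2+\theta_s-\delta\min(a_s,c_s).$$
\end{lemma}

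\begin{proof}
For integers $x,y\geq0$, we have $y(y+\delta-x)\geq-x(x-\delta)/4$. This
is clear if $x=0$. If $x\geq1$, it follows from
$y(y+\delta-x)\geq-(x-\delta)^2/4$. Applying this to the four terms of the
sum in $Q_s$, we get
$$Q_s\geq\frac{(a_s-c_s)^2}2-\delta\,\frac{a_s+c_s}2
=\binom{|a_s-c_s|}2+(1-\delta)\frac{|a_s-c_s|}2-\delta\min(a_s,c_s).$$
This suffices if $\theta_s=0$. If $\theta_s>0$, then $\delta=0$ and
$c'_{r+2s-1}=c'_{r+2s}=0$. Two of the four terms then vanish, and the
bound improves by $a_s^2/2$. We conclude because
$\frac12|a_s-c_s|+\frac12a_s^2\geq\theta_s$.
\end{proof}

\subsection{A first application}

Outside the critical cases, the constraints \eqref{eq:w2} are needed only
for odd $d$, and only at the middle index.

\begin{prop}
\label{prop:noncritical}
If $e$ is not critical, then $|w|\leq(n-1)T_2(d)+T_N(d)$.
\end{prop}

\begin{proof}
Suppose that $d$ is odd, and let $i\leq t$ satisfy $\xi_i,\eta_i\geq1$.
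Then $W_{i,t+1}+W_{t+1,\ib}=n+r+\xi_i+\eta_i$, whereas
$w_{i,t+1}+w_{t+1,\ib}\leq n+1$ by Lemma~\ref{lem:compare}. The difference
is at least $\min(\xi_i,\eta_i)$. Since $w\leq W$ entry by entry, we
deduce, for either parity of $d$, that
$$|W|-|w|\geq\delta\sum_{i=1}^t\min(\xi_i^+,\eta_i^+)
=\delta\sum_{s\geq1}\min(a_s,c_s)\geq-\sum_{s\geq1}Q_s.$$
The last inequality comes from Lemma~\ref{lem:Q}. Now
Proposition~\ref{prop:sumW} and \eqref{eq:R} give
$$|w|\leq nT_2(d)+r\big(T_3(d)-T_2(d)\big).$$
This is the desired bound, as $r\leq1$ and $N=r+2$ by
Lemma~\ref{lem:cases}.
\end{proof}

\section{Dimension of the varieties $\calX_{\leq e}$}
\label{sec:dim}

In \S\ref{subsec:band} and \S\ref{subsec:count} we assume that $e$ is
critical. We keep the notation of \S\ref{sec:method}, and put
$$a=t-a'_1=\Card\{i\mid\xi_i\geq0\},\qquad
c=t-c'_1=\Card\{j\mid\eta_j\geq0\},\qquad z=a+c.$$

\subsection{The constraints along a band}
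\label{subsec:band}

For $1\leq l\leq r$, consider the following band of diagonals in a
rectangle:
$$\calP_l=\big\{(i,j)\in\{1,\ldots,a\}\times\{1,\ldots,c\}\ \big|\
-a'_l\leq i-j<c'_l+\delta\big\}.$$
All these sets are contained in $\calP_1$. Let $P_l=\Card\calP_l$.

\begin{prop}
\label{prop:band}
We have
$$|w|\leq nT_2(d)+\sum_{l=1}^rR(a'_l,c'_{r+1-l})-\sum_{l=1+\eps}^rP_l.$$
\end{prop}

\begin{proof}
For $(i,j)\in\calP_1$, put $\kappa=t+1+i-j$. The definition of $\calP_1$
gives $i\leq a<\kappa\leq d-c<\jb$. Each of the two pairs $(i,\kappa)$ and
$(\kappa,\jb)$ determines $(i,j)$. Moreover, a pair of the first kind is
never equal to a pair of the second kind, as one sees by comparing the
first index with $a$. These $2P_1$ pairs are therefore distinct, and
Lemma~\ref{lem:compare} yields
\begin{equation}
\label{eq:saving}
|W|-|w|\geq\sum_{(i,j)\in\calP_1}(E_{i,j}-\eps),\qquad\text{where }
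E_{i,j}=W_{i,\kappa}+W_{\kappa,\jb}-n.
\end{equation}
Let $\nu_{i,j}$ be the number of $l\in\{1,\ldots,r\}$ such that
$(i,j)\in\calP_l$. We compare $E_{i,j}$ with $\nu_{i,j}$ according to the
position of $\kappa$.

\smallskip

\emph{First case: $\kappa\leq t$, that is, $i<j$.} Put
$\zeta=-\xi_\kappa\geq1$. The pair $(i,j)$ lies in $\calP_l$ if and only
if $\kappa>t-a'_l$, that is, $\zeta\geq l$. So $\nu_{i,j}=\min(r,\zeta)$.
By the definition of $W$,
$$E_{i,j}=\min(r+\xi_i+\eta_j,\ \zeta+\xi_i-\eta_j)
\geq\nu_{i,j}-\big(\eta_j-\xi_i-(\zeta-r)^+\big)^+.$$
Hence $\nu_{i,j}-E_{i,j}$ is at most the number of $s\geq1$ with
$\xi_i<s\leq\eta_j$. For a fixed $s$, these inequalities imply
$a_s<i<j\leq c_s$. They hold for at most $\binom{(c_s-a_s)^+}2$ pairs.

\smallskip

\emph{Second case: $\bar\kappa\leq t$, that is, $i-j\geq\delta$.} Here
$\bar\kappa=t+\delta-(i-j)$. Put $\zeta=-\eta_{\bar\kappa}\geq1$. The pair
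$(i,j)$ lies in $\calP_l$ if and only if $\bar\kappa>t-c'_l$. So again
$\nu_{i,j}=\min(r,\zeta)$, and
$$E_{i,j}=\min(r+\xi_i+\eta_j,\ \zeta+\eta_j-\xi_i)
\geq\nu_{i,j}-\big(\xi_i-\eta_j-(\zeta-r)^+\big)^+.$$
Hence $\nu_{i,j}-E_{i,j}$ is at most the number of $s\geq1$ with
$\eta_j<s\leq\xi_i$ and $\zeta<r+s$. For a fixed $s$, these inequalities
imply $c_s<j\leq i\leq a_s$. They hold for at most $\binom{(a_s-c_s)^+}2$
pairs with $j<i$. If they hold for a pair with $j=i$, then $\delta=0$ and
$\bar\kappa=t$. Thus $\eta_t>-(r+s)$, which means that $c'_{r+s}=0$. There
are therefore at most $\theta_s$ such pairs.

\smallskip

\emph{Third case: $\delta=1$ and $i=j$.} All the pairs $(i,i)$ with
$i\leq\min(a,c)$ occur here. They satisfy $\nu_{i,i}=r$ and
$E_{i,i}=r+\xi_i+\eta_i$. The sum of the $E_{i,i}-\nu_{i,i}$ is thus at
least $\sum_{i\leq\min(a,c)}\min(\xi_i,\eta_i)=\sum_{s\geq1}\min(a_s,c_s)$.

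\smallskip

Adding up the three cases and using Lemma~\ref{lem:Q}, we find
$$\sum_{(i,j)\in\calP_1}(\nu_{i,j}-E_{i,j})\leq
\sum_{s\geq1}\bigg(\binom{|a_s-c_s|}2+\theta_s-\delta\min(a_s,c_s)\bigg)
\leq\sum_{s\geq1}Q_s.$$
The sum of the $\nu_{i,j}$ is $P_1+\cdots+P_r$. So \eqref{eq:saving} gives
$|W|-|w|\geq\sum_{l=1+\eps}^rP_l-\sum_sQ_s$, and we conclude by
Proposition~\ref{prop:sumW}.
\end{proof}

\subsection{Counting the points of the bands}
\label{subsec:count}

\begin{lemma}
\label{lem:P1}
With $z_0=\min(z,t)$, we have $ac+z(d-z)-P_1\leq z_0(d-z_0)$.
\end{lemma}

\begin{proof}
A point of the rectangle lies outside $\calP_1$ if and only if
$j-i\geq t-a+1$ or $i-j\geq t-c+\delta$. If $z\leq t$ there is no such
point, so $P_1=ac$. If $z>t$, counting the two corners gives
$$ac-P_1\leq\binom{z-t}2+\binom{z-t-\delta+1}2=(z-t)(z-t-\delta)
=t(d-t)-z(d-z).\qedhere$$
\end{proof}

\begin{lemma}
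\label{lem:P2}
If $r=2$, then
$$T_2(d)+R(a'_1,c'_2)+R(a'_2,c'_1)-P_2\leq ac+z(d-z)+T_2(d-z).$$
\end{lemma}

\begin{proof}
Write $x=a'_2$ and $y=c'_2$. From the definition of $R$, we get
\begin{align*}
R(t-a,y)&=a(t+\delta-a)+\sum_{v=1}^y(a-\delta-2v+1),\\
R(x,t-c)&=c(t+\delta-c)+\sum_{v=1}^x(c-\delta-2v+1).
\end{align*}
For $v\geq0$, the diagonal $j-i=v$ of the rectangle has $\min(a,c-v)^+$
points, and the diagonal $i-j=v$ has $\min(c,a-v)^+$ points. The second
number is nonincreasing in $v$. For both values of $\delta$, it follows
that
$$P_2\geq\sum_{v=1}^x\min(a,c-v)+\sum_{v=1}^y\min(c,a-v)+\delta\min(a,c).$$
For $v\geq1$, we have
$$c-\delta-2v+1-\min(a,c-v)=\max(c-a-\delta-2v+1,\ 1-v-\delta)
\leq(c-a-\delta-2v+1)^+,$$
and the same holds with $a$ and $c$ exchanged. For an integer $D$, the sum
$\sum_{v\geq1}(D-2v+1)^+$ equals $\max_{v\geq0}v(D-v)$. It is thus at most
$D^2/4$, and it vanishes if $D\leq0$. We apply this with $D=c-a-\delta$
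and with $D=a-c-\delta$. Since $T_2(d)=(d^2-\delta)/4$, the left-hand side
of the lemma is at most
\begin{multline*}
\frac{d^2-\delta}4+(t+\delta)z-a^2-c^2-\delta\,\frac{z-|a-c|}2
+\frac{(|a-c|-\delta)^2}4\\
=\frac{d^2}4+\frac{dz}2-a^2-c^2+\frac{(a-c)^2}4
=ac+z(d-z)+\frac{(d-z)^2}4.
\end{multline*}
As the left-hand side is an integer, we may replace the last term by its
floor, which is $T_2(d-z)$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:kisin} and \ref{theo:main}}

It suffices to prove Theorem~\ref{theo:main}, and the case $e<e_1$ has
already been settled.

\paragraph{The upper bound}

By \eqref{eq:max} and Proposition~\ref{prop:array}, we must show that the
number $F=|w|-(n-1)T_2(d)$ is at most $T_N(d)$. If $e$ is not critical,
this is Proposition~\ref{prop:noncritical}. Otherwise we apply
Proposition~\ref{prop:band} in each of the three cases of
Lemma~\ref{lem:cases}.
\begin{itemize}
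\item If $(\eps,r,N)=(0,1,2)$, then \eqref{eq:R} and Lemma~\ref{lem:P1}
give
$$F\leq ac+z(d-z)-P_1\leq z_0(d-z_0)\leq T_2(d).$$
\item If $(\eps,r,N)=(1,2,4)$, then Lemma~\ref{lem:P2} gives
$$F\leq ac+z(d-z)+T_2(d-z)\leq T_4(d).$$
For the last inequality, split $d$ into $a$, $c$ and the two halves of
$d-z$.
\item If $(\eps,r,N)=(0,2,3)$, then Lemmas~\ref{lem:P2} and \ref{lem:P1}
give
$$F\leq ac+z(d-z)-P_1+T_2(d-z)\leq z_0(d-z_0)+T_2(d-z_0)\leq T_3(d).$$
For the last inequality, split $d$ into $z_0$ and the two halves of
$d-z_0$.
\end{itemize}

\paragraph{The lower bound}

Put $x_1=y_0+n+N-2$. By Lemma~\ref{lem:cases}, we have $x_1\leq x_0$.
Choose nonnegative integers $d_1,\ldots,d_4$ with $d_1+d_2=t$ and
$d_3+d_4=d-t$, as follows.
\begin{itemize}
\item If $N=2$, take $d_2=d_3=0$.
\item If $N=3$, take for $d_1$ and $d_4$ the two smallest parts in the
decomposition of $d$ into three parts differing by at most $1$. Both are
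at most $t$.
\item If $N=4$, take $|d_1-d_2|\leq1$ and $|d_3-d_4|\leq1$. The four
numbers then differ by at most $1$.
\end{itemize}
Let $\lambda$ consist of the values $x_1$, $x_1-1$, $y_0+1$ and $y_0$,
repeated $d_1$, $d_2$, $d_3$ and $d_4$ times respectively. It is
nonincreasing, with entries between $y_0$ and $x_0$. By
\eqref{eq:alphabeta}, all the $A(\lambda_i)$ and $B(\lambda_i)$ are at
least $n$. Since $n\geq\eps$, this shows in particular that $\lambda$ is
admissible. We claim that
\begin{equation}
\label{eq:codim}
\codim(Z_\lambda,\nil)\leq\sum_{i<j}(\lambda_i-\lambda_j-n)^+.
\end{equation}
Only the pairs with $\lambda_i-\lambda_j>n$ can give a condition in
\eqref{eq:Z}. There are none if $N=2$, so assume that $N\geq3$.

Suppose first that $\eps=0$, so that $N=3$. The pairs in question are
those with $(\lambda_i,\lambda_j)=(x_1,y_0)$, and $x_1-y_0=n+1$. If $r=2$,
then $A(x_1)=n+q$. If $r=1$, then $x_1=x_0$ and
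$(\alpha,\beta)\neq(0,0)$. In both cases one of $A(x_1)$ and $B(y_0)$ is
at least $n+1$. So each of these pairs imposes at most one scalar
equation, namely the vanishing of the constant term of $X_{i,j}$ or of
$Y(X)_{i,j}$. As $Z_\lambda$ is nonempty, \eqref{eq:codim} follows from
Krull's theorem.

Suppose now that $\eps=1$. It is enough to show that $Z_\lambda$ contains
the linear subspace defined by $\val X_{i,j}\geq\lambda_i-\lambda_j-n$ for
all $i<j$. Let $X$ lie in this subspace. We check that $Y(X)$ satisfies
the same inequalities, using $Y(X)\equiv X-uX^2\pmod{u^2}$. This is clear
when $\lambda_i-\lambda_j\leq n+1$. Otherwise $N=4$ and
$\lambda_i-\lambda_j=n+2$. For each $l$ between $i$ and $j$, one of
$\lambda_i-\lambda_l$ and $\lambda_l-\lambda_j$ is then at least $n+1$, so
$u$ divides $X_{i,l}X_{l,j}$. Hence $u^2$ divides $Y(X)_{i,j}$, and the
claim is proved.

By \eqref{eq:codim} and Proposition~\ref{prop:lang}, we have
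$\dim\calX^\lambda\geq\sum_{i<j}\min(\lambda_i-\lambda_j,n)$. This sum
equals
$$(n-1)(d_1+d_2)(d_3+d_4)+
\begin{cases}
\,d_1d_4&\text{if }N=2,\\
\,d_1d_4+(d_1+d_4)(d_2+d_3)&\text{if }N=3,\\
\,\sum_{1\leq i<j\leq4}d_id_j&\text{if }N=4.
\end{cases}$$
With our choice of the $d_i$, this is $(n-1)T_2(d)+T_N(d)$. The proof of
Theorem~\ref{theo:main} is complete.\qed

\section{Consequences and perspectives}
\label{sec:persp}

\subsection{How does the dimension vary with $e$?}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $e_{n+q}=e_n+b^2-1$. Adding $b^2-1$ to $e$ therefore adds $q$ to
$n$, and changes neither $r$ nor $N$. This proves the first assertion.

For the second, we may assume that $e\geq e_1=b-1$. If
$d=d_1+\cdots+d_N$, then $2\sum_{i<j}d_id_j=\sum_id_i(d-d_i)$. Hence
$T_N(d)\leq\frac N2T_2(d)$, and Theorem~\ref{theo:main} gives
$\dim\calX_{\leq e}\leq(n+\frac r2)\,T_2(d)$. For $b\geq3$ we have
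$\frac q{b+1}\geq\frac12$, so $n+\frac r2\leq\frac{e+2}{b+1}$ by
\eqref{eq:alphabeta}. Finally, if $e=b-1+(b^2-1)j$, then $e=e_{1+qj}$. In
that case $r=0$ and $n=1+qj=\frac{e+2}{b+1}$, and equality holds.
\end{proof}

Table~\ref{tab:example} lists the dimensions for $d=4$ and $b=3$, together
with the bounds \eqref{eq:caruso} for $p=3$. The values for larger $e$
follow from Corollary~\ref{cor:main}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$e$&2&3&4&5&6&7&8&9&10&11&12\\
\hline\hline
Lower bound in \eqref{eq:caruso}&0&0&0&4&4&4&4&8&8&8&8\\
\hline
Dimension for $h=0$&4&4&5&5&6&8&8&9&12&12&13\\
\hline
Upper bound in \eqref{eq:caruso}&8&9&10&11&12&13&14&15&16&17&18\\
\hline\hline
Dimension for $h\neq0$&0&0&0&4&4&5&8&8&8&9&9\\
\hline
\end{tabular}
\end{center}
\caption{The dimension of $\calX_{\leq e}$ for $d=4$ and $b=3$}
\label{tab:example}
\end{table}

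\subsection{Other operators and other varieties}

The formula obtained for $h\neq0$ also has a meaning when $h=0$. It then
computes the dimension for a sum of distinct unramified characters.

\begin{prop}
Assume that $h=0$. Let $\Gamma\in\mathrm{GL}_d(k)$ be diagonal with
pairwise distinct entries. The variety of lattices $L$ such that
$u^eL\subset\Gamma\,\sigma^\star L\subset L$ has the dimension given by
Theorem~\ref{theo:main} for the same $d$, $b$, $e$ and for $h\neq0$.
\end{prop}

\begin{proof}
A permutation of the coordinates only permutes the entries of $\Gamma$. By
Lemma~\ref{lem:cover}, it is thus enough to compute the dimension of the
intersection with $S_\lambda$, for every such $\Gamma$. Condition
\eqref{eq:integral} remains valid once $\sigma(g)$ is replaced by
$\Gamma\sigma(g)\Gamma^{-1}$ in the definition of $f$. For $\gamma\in k$
different from $1$, the map $x\mapsto x-\gamma\sigma(x)$ is bijective on
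$\calO$. So the proof of Proposition~\ref{prop:lang} applies with
$\eps=0$, and each chart has the same dimension as in the case $h\neq0$.
\end{proof}

Two questions are left open here. First, Caruso also estimates the
dimensions of the varieties $\calX_\mu$ and $\calX_{\leq\mu}$, where the
relative position $\mu$ of $\sigma^\star L$ and $L$ is prescribed or
bounded. Theorem~\ref{theo:main} determines the maximum of
$\dim\calX_\mu$ over all $\mu$ with $e\geq\mu_1\geq\cdots\geq\mu_d\geq0$,
but not the individual dimensions. Second, it would be interesting to
count the irreducible components of $\calX_{\leq e}$ of maximal dimension.
A first step would be to determine the cases of equality in
Propositions~\ref{prop:noncritical} and \ref{prop:band}.

\begin{thebibliography}{99}

\bibitem{caruso}
X.~Caruso, \emph{Estimation des dimensions de certaines vari\'et\'es de
Kisin}, arXiv:1005.2394. Statement numbers refer to the version of May
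2010.

\bibitem{CN}
M.~Chen and S.~Nie, \emph{Connectedness of Kisin varieties associated to
absolutely irreducible Galois representations}, arXiv:2007.06861.

\bibitem{GHKR}
U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Dimensions of some
affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{39} (2006), 467--511.

\bibitem{hellmann}
E.~Hellmann, \emph{On the structure of some moduli spaces of finite flat
group schemes}, arXiv:0810.5277.

\bibitem{imai-const}
N.~Imai, \emph{Finite flat models of constant group schemes of rank two},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3827--3833.

\bibitem{imai-ram}
N.~Imai, \emph{Ramification and moduli spaces of finite flat models}, Ann.
Inst. Fourier \textbf{61} (2011), 1943--1975.

\bibitem{kisin}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann.
of Math. (2) \textbf{170} (2009), 1085--1180.

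\bibitem{PR}
G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces},
arXiv:0811.1170.

\bibitem{SST}
J.~Saha, I.~Sengupta and G.~Tripathi, \emph{Regular sequences from
determinantal conditions}, arXiv:1703.01756.

\bibitem{viehmann}
E.~Viehmann, \emph{The dimension of some affine Deligne--Lusztig
varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 513--526.

\end{thebibliography}

\end{document}
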